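# Regularity for nonlinear integro-differential equations without the cone condition, and its failure for measurable kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles, Chasseigne and Imbert proved Hölder estimates for equations $F(x,u,Du,D^2u,\mathcal I[x,u])=0$ that are, at each point, elliptic in either the local or the nonlocal sense. Their Lévy measures must charge every cone, however thin. We prove the estimate under plain nondegeneracy, which allows measures carried by $N$ lines. We also replace their continuity assumptions by small oscillation in a transport cost, reach the optimal exponent for orders below one, and prove a Lipschitz estimate for orders above one. Finally, we show that the oscillation hypothesis cannot be removed, in any dimension and for any order. This answers negatively an open question of Fernández-Real and Ros-Oton on equations with bounded measurable coefficients.

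## 1. Known results

Let $\Omega\subset\mathbb R^N$ be open and $\beta\in(0,2)$. We study bounded continuous viscosity solutions $u:\mathbb R^N\to\mathbb R$ of
$$F(x,u,Du,D^2u,\mathcal I[x,u])=0\quad\text{in }\Omega. \tag{1}$$
Here $F$ is nonincreasing in its last two arguments, and
$$\mathcal I[x,u]=\int\big(u(x+z)-u(x)-Du(x)\cdot z\big)\,\mu_x(dz)+\int\big(u(x+z)-u(x)\big)\,\mu'_x(dz).$$
We always assume:

**(M1)** $\mu_x$ is carried by $\{0<|z|\le\Lambda\}$, and $\int|z|^2d\mu_x+\mu_x'(\mathbb R^N)\le\Lambda$.

For the usual Lévy operators, $\mu_x$ and $\mu_x'$ are the parts of the Lévy measure inside and outside $B_1$. For Lévy–Itô operators, they are the images of these two parts under the jump map $j(x,\cdot)$.

### The theorem of Barles, Chasseigne and Imbert

Consider symmetric matrices satisfying
$$-4tI\le\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le 2t\begin{pmatrix}Z&-Z\\-Z&Z\end{pmatrix}+R\begin{pmatrix}I&0\\0&0\end{pmatrix},\qquad Z=I-(1+\varpi)e\otimes e, \tag{2}$$
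for some unit vector $e$ and some $\varpi\in(0,1/3)$. Condition (H) of [1] gives, for each $R>0$,
$$\begin{aligned}F(y,v',p,Y,l')-F(x,v,p+q,X,l)\le{}&\Lambda_1(x)\big[\operatorname{Tr}(X-Y)+\omega_F(r)t+r^\tau|p|^{2+\tau}+|p|^2+\chi\big]\\ &+\Lambda_2(x)\big[l-l'+r^{2\theta}t+r^\tau|p|^{k+\tau}+C_F|p|^k+\chi\big]\end{aligned} \tag{H}$$
whenever $r=|x-y|$ is small, $t$ is large, $|v|,|v'|,|q|\le R$, $l\le l'$ and (2) holds. Here $\Lambda_i\ge0$, $\inf(\Lambda_1+\Lambda_2)>0$, $\omega_F(0+)=0$, $\chi=\chi(R)$, $k\geq 0$ and $\tau,\theta\in(0,1]$.

The measures in [1, Theorem 1] satisfy the *cone condition*: for **every** $\eta\in(0,1)$ there is $c(\eta)>0$ with
$$\int_{\{|z|\le\delta,\ |e\cdot z|\ge(1-\eta)|z|\}}|z|^2d\mu_x\ge c(\eta)\delta^{2-\beta}\qquad(|e|=1,\ 0<\delta<1). \tag{3}$$
They are also continuous in total variation. For a modulus $\omega$ and all $\delta\in(0,1)$,
$$\int_{B_\delta}|z|^2d|\mu_x-\mu_y|\le\omega(r)\delta^{2-\beta},\qquad\int_{B_1\setminus B_\delta}|z|\,d|\mu_x-\mu_y|\le\omega(r)\delta^{1-\beta}. \tag{4}$$
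If $\beta=1$, the factor $\delta^{1-\beta}$ is replaced by $|\ln\delta|$, and $\omega(r)|\ln r|\to0$ is required.

Suppose that $\theta>1-\beta/2$, and that $k=\beta>1$ or $k<\beta\le1$. The theorem then gives local $C^{0,\alpha}$ estimates for $\alpha<1$ if $\beta\ge1$, and for $\alpha<\frac{\beta-k}{1-k}$ if $\beta<1$. It gives $\alpha=\beta<1$ if moreover $C_F=0$ and $\tau>k(1/\beta-1)$. Theorem 2 of [1] is a separate statement for Lévy–Itô operators, in which $j$ must be Hölder in $x$ with exponent above $1-\beta/2$.

### Later work

- Lipschitz estimates were obtained for $\beta>1$ by Barles, Chasseigne, Ciomaga and Imbert [2], for $\beta=1$ by Ciomaga, Ghilli and Topp [5], and for coercive Hamiltonians by Ciomaga, Lê, Ley and Topp [6]. All of these ellipticity arguments use the cone condition. For the mixed equations of [2] it is imposed within fixed blocks of variables.

- For singular measures, Bass and Chen [3] treated harmonic functions of cylindrical stable-like processes with continuous coefficients. Fernández-Real and Ros-Oton [8, Theorem 1.1] treated all symmetric kernels with
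$$K_x(B_{2\delta}\setminus B_\delta)\le\Lambda\delta^{-\beta},\qquad\inf_{|e|=1}\int_{B_\delta}|e\cdot z|^2dK_x\ge\lambda\delta^{2-\beta}\qquad(\delta>0) \tag{5}$$
and small oscillation in $x$. Their result is an a priori $C^\alpha$ estimate, for $\alpha<\beta$, for classical solutions of linear, purely nonlocal equations.

- With no regularity in $x$, Hölder estimates are known when the kernel has a density bounded below by $c|z|^{-N-\beta}$ [4]. Schwab and Silvestre [13] showed that it suffices to have this on a fixed fraction of each annulus. Whether (5) alone suffices is posed as an open question in [8, Introduction] and in [9, Open question 3.4].

## 2. New results

### Hypotheses

We assume (3) for **one** aperture only, which may be arbitrarily wide.

**(M2)** There is $\lambda\in(0,1)$ such that, for all $x\in\Omega$, $|e|=1$ and $0<\delta<1$,
$$\int_{\{|z|\le\delta,\ |e\cdot z|\ge\lambda|z|\}}|z|^2d\mu_x\ge\lambda\delta^{2-\beta}.$$

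Condition (5) implies (M2) with a smaller $\lambda$, because the set $\{|e\cdot z|<\lambda|z|\}$ contributes only $O(\lambda^2\delta^{2-\beta})$ to the integral in (5). We assume neither symmetry nor an upper bound of order $\beta$.

A *coupling* of $\mu_x$ and $\mu_y$ is a measure $\pi(dz,dw)$ on $\mathbb R^{2N}$ whose marginals agree with $\mu_x$ and $\mu_y$ on $\mathbb R^N\setminus\{0\}$. For $0<\alpha\le1$ put $c_\alpha(h)=\min(|h|^2,|h|^\alpha)$. With $r=|x-y|>0$, the *cost* of $\pi$ is
$$\sup_{0<s\le1}s^\beta\int c_\alpha\Big(\frac{z-w}{s}\Big)d\pi\;+\;r^{\beta-1}\Big|\int_{\{|z-w|>r\}}(z-w)\,d\pi\Big|. \tag{6}$$
Let $\Delta_\alpha(x,y)$ be the infimum of the cost over all couplings.

The structure condition on $F$ involves an error term $E\geq 0$, specified in each theorem.

**(S)** For every $R>0$ there are $r_0\in(0,1)$ and $C_0>0$ with the following property. Let $x,y\in\Omega$, $0<r=|x-y|\le r_0$, $r|p|\le r_0$, $t\ge1/r_0$ and $|v|,|v'|,|q|\le R$, and let (2) hold. If
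$$\operatorname{Tr}(X-Y)<-E\quad\text{and}\quad l-l'<-r^{2-\beta}E,$$
then $F(y,v',p,Y,l')<F(x,v,p+q,X,l)$.

For a unit vector $e$, write $z^\perp=z-(z\cdot e)e$ and
$$\mathcal C(e,\eta,\delta)=\{z:|z|\le\delta,\ |z^\perp|\le\eta|z|\},\qquad Q_x(e,\eta,\delta)=\int_{\mathcal C(e,\eta,\delta)}|z|^2d\mu_x .$$

### Statements

**Theorem 1.** *Let $0<\alpha<1$ and $\alpha\le\beta$. There is $\kappa=\kappa(N,\alpha,\beta,\lambda)>0$ with the following property. Assume (M1), (M2), and:*

- *for some $\rho_0>0$, $\Delta_\alpha(x,y)<\kappa$ whenever $0<|x-y|\le\rho_0$;*
- *(S) holds with $E=\kappa\,(t+|p|/r)+C_0r^{\alpha-2}$.*

*Then every bounded continuous viscosity solution of (1) belongs to $C^{0,\alpha}_{\rm loc}(\Omega)$. The estimate depends only on $\|u\|_\infty$, the distance to $\partial\Omega$, and the constants in the hypotheses.*

**Theorem 2.** *Let $\beta>1$, $\gamma\in(0,1]$, $\lambda\in(0,1)$ and $A,\rho_0>0$. Assume (M1), and:*

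- *there is a basis of unit vectors $e_1,\dots,e_N$ with $Q_x(e_i,\eta,\delta)\ge\lambda\eta^A\delta^{2-\beta}$ for all $i$, $x\in\Omega$ and $\eta,\delta\in(0,1)$;*
- *$\Delta_1(x,y)<A|x-y|^\gamma$ whenever $0<|x-y|\le\rho_0$;*
- *(S) holds with $E=C_0(r+r|p|)^\gamma(t+|p|/r)+C_0r^{\gamma-1}$.*

*Then every bounded continuous viscosity solution of (1) is locally Lipschitz. The estimate depends only on $\|u\|_\infty$, the distance to $\partial\Omega$, and the data.*

The first hypothesis concerns only $N$ directions. It holds whenever the $\mu_x$ dominate on $B_1$ a fixed nondegenerate $\beta$-stable Lévy measure, however singular. Indeed, the spectral measure $\Sigma$ satisfies $\inf_{0<\eta<1}\eta^{-N}\Sigma(B(e,\eta))>0$ for $\Sigma$-a.e. $e$, and these $e$ span $\mathbb R^N$.

For the third result, put $\delta^2u(x,z)=u(x+z)+u(x-z)-2u(x)$ and
$$\nu=\sum_{j\in\mathbb Z}2^{\beta j}\sum_{m\in\mathbb Z^N\setminus\{0\}}e^{-|m|^2}\,\delta_{2^{-j}m}.$$
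This symmetric measure satisfies (5). It also satisfies (3) for every $\eta$, because lattice directions are dense in the sphere.

**Theorem 3.** *For every $N\ge1$ and $\beta\in(0,2)$ there exist $\Lambda<\infty$, coefficients $a_n:B_1\times\mathbb R^N\to[1,\Lambda]$ that are smooth in $x$ and even in $z$, functions $u_n\in C_b^\infty(\mathbb R^N)$ with $|u_n|\le2$, and points $x_n\to0$, such that*
$$\int\delta^2u_n(x,z)\,a_n(x,z)\,\nu(dz)=0\ \text{ in }B_1,\qquad u_n(0)\to1,\qquad u_n(x_n)\to-1 .$$

So (5) implies no interior modulus of continuity, and the question in [8, 9] has a negative answer. The kernels $a_n\nu$ satisfy (3) uniformly in $n$. By the computation below, their $\Delta_\alpha$ is uniformly bounded for $\alpha<\beta$. Hence the smallness of $\Delta_\alpha$ in Theorem 1 cannot be dropped, even under the full cone condition. The kernels are not homogeneous, and we do not decide the question for that subclass.

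### Comparison with [1]

**The nonlinearity.** Assume (H) with $\theta>1-\beta/2$. Then (S) holds as in Theorem 1, for every $\kappa>0$, in each of these cases:

1. $\beta>1$ and $k\le\beta$, or $\beta=1$ and $k<1$; any $\alpha<1$.
2. $k<\beta<1$ and $\alpha\le\frac{\beta-k}{1-k}$.
3. $k<\beta<1$, $C_F=0$, $\tau\ge k(1/\beta-1)$ and $\alpha\le\beta$.

To see this, put $s=r|p|$. The error terms in the two brackets of (H) are
$$\omega_F(r)t+r^{-2}(s^{2+\tau}+s^2)+\chi$$
and
$$r^{2-\beta}\big[r^{2\theta+\beta-2}t+r^{-2}r^{\beta-k}(s^{k+\tau}+C_Fs^k)+\chi r^{\beta-2}\big].$$
It therefore suffices to show $r^{\beta-k}s^m\le\kappa's+Cr^\alpha$ for small $r,s$, where $\kappa'>0$ is given and $m\in\{k,k+\tau\}$ is an exponent that occurs. For $m\ge1$ this is clear, since then $m>1$ or $k<\beta$. For $m<1$, each case gives $\beta-k\ge\alpha(1-m)$, and Young's inequality applies.

The same formulas give (S) as in Theorem 2 when $\beta>1$, $k\le\beta$ and $\omega_F$ is bounded by a positive power of $r$.

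**The measures.** If a measure $\mu$ satisfies $\int_{B_\delta}|z|^2d\mu\le b\,\delta^{2-\beta}$ for all $\delta>0$, then summing over dyadic annuli gives
$$\int c_\alpha(z/s)\,d\mu\le Cb\,s^{-\beta}\qquad(s>0,\ \alpha<\beta). \tag{7}$$
The second term in (6) is at most $r^\beta\int c_1((z-w)/r)\,d\pi$, and it vanishes if $\pi$ is even.

*Total variation.* Put $\mu_x\wedge\mu_y$ on the diagonal and couple the two remainders with $0$. By (7), condition (4) gives $\Delta_\alpha(x,y)\to0$ as $|x-y|\to0$ when $\beta\ge1$ and $\alpha<\beta$. When $\beta<1$, letting $\delta\to0$ in the second inequality of (4) forces $\mu_x=\mu_y$, so $\Delta_\alpha=0$. For symmetric measures and $\alpha<\beta$, the first inequality of (4) is enough for every $\beta$.

*Lévy–Itô operators.* Let $\mu$ satisfy the hypothesis of (7), and let $|j(x,z)-j(y,z)|\le\omega(r)|z|$. Push $\mu|_{B_1}$ forward by $(j(x,\cdot),j(y,\cdot))$. This gives $\Delta_\alpha\le C\omega(r)^\beta$ for $\alpha<\beta$, provided that $\beta>1$, or that $\mu$ is symmetric and $j$ is odd in $z$. Thus continuity of $j$ replaces the Hölder threshold $1-\beta/2$.

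Consequently Theorem 1 contains [1, Theorem 1], and also [1, Theorem 2] for $\beta>1$. It adds the endpoints in cases 2 and 3. An example outside the scope of the results in Section 1 is
$$-\operatorname{Tr}\big(\sigma\sigma^T(x)D^2u\big)+\sum_{i=1}^N\big(-\partial^2_{v_i(x)}\big)^{\beta/2}u+b(x)|Du|^k=f(x).$$
Here $\sigma\in C^{0,\theta}$ may degenerate, $b$ and $f$ are bounded and continuous, and the $v_i$ are uniformly continuous unit vector fields with $|\det(v_i)|\ge c>0$.

**The exponent in case 2 is optimal.** Let $0<k<\beta<1$, $\alpha=\frac{\beta-k}{1-k}$ and $\mathcal I=-(-\Delta)^{\beta/2}$. Let $u$ be bounded and continuous, and equal to $\operatorname{sgn}(x_1)|x_1|^\alpha$ for $|x_1|\le1$. By scaling,
$$\mathcal Iu=c\operatorname{sgn}(x_1)|x_1|^{\alpha-\beta}+f(x)\qquad\text{for }0<|x_1|<\tfrac12,$$
with $f$ bounded and continuous. Let $T$ be truncation to $[-1,1]$, and put
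$$F=-l+f(x)+c\,T\big(x_1(|p|/\alpha)^{1/(1-\alpha)}\big)\,(|p|/\alpha)^k .$$
This $F$ satisfies (H). Since $(\alpha-1)k=\alpha-\beta$, the function $u$ solves (1) classically for $0<|x_1|<\frac12$. No test function touches $u$ on $\{x_1=0\}$. So $u$ is a viscosity solution that is no better than $C^{0,\alpha}$.

### Method

We double variables as in Ishii–Lions [12] and [1]. Couplings of Lévy measures were used for comparison principles by Guillen, Mou and Święch [11], and test functions adapted to fixed coordinates appear in [2, 14].

The cone condition is needed in [1] because $|x-y|^\alpha$ is concave only near the radial direction. We instead locate the worst scale first. Only then do we choose the test function, adapting it to $N$ directions that the measure charges at that scale.

## 3. Three lemmas

Let $J^{2,\pm}$ denote the second-order semijets. Let $\mathcal I(x,p)$ be $\mathcal I[x,u]$ with $Du(x)$ replaced by $p$. If $(p,X)\in J^{2,+}u(x)$, then $\mathcal I(x,p)\in[-\infty,\infty)$ is well defined, and symmetrically for subjets. Shrinking the ball on which the test function is used in the definition of viscosity solution gives
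$$\begin{aligned}F(x,u(x),p,X,l)&\le0&&\text{if }(p,X)\in J^{2,+}u(x),\ l>\mathcal I(x,p),\\ F(y,u(y),p',Y,l')&\ge0&&\text{if }(p',Y)\in J^{2,-}u(y),\ l'<\mathcal I(y,p').\end{aligned} \tag{8}$$
We use the equation only through (8).

**Lemma 4.** *Assume (M2). For $x\in\Omega$ and $\eta,\delta\in(0,1)$ there are unit vectors $e_1,\dots,e_N$ with $|\det(e_1,\dots,e_N)|\ge\lambda^N$ and $Q_x(e_i,\eta,\delta)\ge\lambda(\eta/3)^N\delta^{2-\beta}$.*

*Proof.* Given $e_1,\dots,e_{i-1}$, choose a unit vector $e$ orthogonal to them. Cover $\{v:|v|=1,\ |e\cdot v|\ge\lambda\}$ by at most $(3/\eta)^N$ balls of radius $\eta$ centred in that set. By (M2), one centre $e_i$ satisfies the bound on $Q_x$. Its distance to the span of $e_1,\dots,e_{i-1}$ is at least $\lambda$. ∎

**Lemma 5.** *Let $\pi$ couple $\mu_x$ and $\mu_y$ with cost at most $\bar\Delta$. Let $\eta\le1/4$, $\delta\le1$, and*
$$\mathcal G=\{(z,w):z\in\mathcal C(e,\eta,\delta),\ |z-w|\le\eta|z|\}.$$
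*Then $w\in\mathcal C(e,3\eta,2\delta)$ on $\mathcal G$, and*
$$2Q_y(e,3\eta,2\delta)\ge\int_{\mathcal G}|z|^2d\pi\ge Q_x(e,\eta,\delta)-\eta^{-2}\bar\Delta\,\delta^{2-\beta}.$$

*Proof.* On $\mathcal G$ we have $\frac34|z|\le|w|\le2\delta$ and $|w^\perp|\le2\eta|z|\le3\eta|w|$. This gives the inclusion and the first inequality. If $z\in\mathcal C(e,\eta,\delta)$ and $(z,w)\notin\mathcal G$, then
$$|z|^2\le\eta^{-2}\min(|z-w|^2,\delta^2)\le\eta^{-2}\delta^2c_\alpha\big((z-w)/\delta\big).$$
Integrating gives the second inequality. ∎

The next lemma is a form of the Jensen–Ishii lemma that retains information on finite increments.

**Lemma 6.** *Let $\mathcal K\subset\mathbb R^{2N}$ be compact and let $\psi$ be $C^2$ near $\mathcal K$. Suppose that $u(x)-u(y)-\psi(x,y)$ attains its maximum over $\mathcal K$ at an interior point $\bar\xi$. Then there are points $\xi_n\to\bar\xi$ and $(x_n,y_n)\to\bar\xi$, and jets $(p_n,X_n)\in J^{2,+}u(x_n)$ and $(p_n',Y_n)\in J^{2,-}u(y_n)$, such that*
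$$(p_n,-p_n')\to D\psi(\bar\xi),\qquad\operatorname{diag}(X_n,-Y_n)\le D^2\psi(\xi_n)+\tfrac2nI .$$
*Moreover, put $U(z)=u(x_n+z)-u(x_n)-p_n\cdot z$ and $U'(w)=u(y_n+w)-u(y_n)-p_n'\cdot w$. Whenever $\xi_n+(z,w)\in\mathcal K$,*
$$U(z)-U'(w)\le\psi(\xi_n+(z,w))-\psi(\xi_n)-D\psi(\xi_n)\cdot(z,w)+\tfrac1n(|z|^2+|w|^2).$$

*Proof.* Replace $\psi$ by $\psi_n=\psi+\frac1n|\cdot-\bar\xi|^2$, so that $\bar\xi$ is the only maximum point. Let $u^\iota(x)=\max_{x'}\{u(x')-|x-x'|^2/\iota\}$, and let $u_\iota$ be the corresponding inf-convolution. For small $\iota$, all maximum points of $u^\iota(x)-u_\iota(y)-\psi_n$ over $\mathcal K$ are close to $\bar\xi$, and this function is semiconvex there.

We use two standard facts [7, Theorem A.2, Lemma A.3 and its proof]. A semiconvex function is twice differentiable almost everywhere. If its maximum points are all interior, then the maximum points of its linear perturbations of any prescribed small size form a set of positive measure.

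So, after adding an arbitrarily small linear function to $\psi_n$, the maximum over $\mathcal K$ is attained at a point $\xi_n=(x',y')$ near $\bar\xi$ where $u^\iota$ and $u_\iota$ are twice differentiable. Let $(p_n,X_n)$ and $(p_n',Y_n)$ be their derivatives there. Let $x_n$ and $y_n$ realise $u^\iota(x')$ and $u_\iota(y')$; they lie within $O(\sqrt\iota)$ of $x'$ and $y'$. For all $z,w$,
$$u(x_n+z)-u(x_n)\le u^\iota(x'+z)-u^\iota(x'),\qquad u(y_n+w)-u(y_n)\ge u_\iota(y'+w)-u_\iota(y').$$
All the assertions follow from these two inequalities and the maximality of $\xi_n$. ∎

## 4. The basic inequality

Fix $x_0\in\Omega$ and $\rho\in(0,1)$ such that $4\rho\le\rho_0$ and $\mathcal B=B(x_0,2\rho)\Subset\Omega$. Put
$$G=\frac{4\|u\|_\infty+1}{\rho^2},\qquad\Gamma(x)=G|x-x_0|^2,\qquad W(a)=\max_{x}\{u(x)-u(x-a)-\Gamma(x)\}.$$
Then $|W|\le2\|u\|_\infty$, every maximiser lies in $B(x_0,\rho)$, $W$ is continuous, and $W(0)=0$. Since $u(x_0)-u(x_0-a)\le W(a)$ and $x_0$ is arbitrary, it suffices to bound $W$ near $0$.

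Let $R=2G+1$, and take $r_0$ and $C_0$ from (S).

**Proposition 7.** *Let $\alpha,m\in(0,1]$, $0<\varepsilon\le1/20$, $H,\bar\Delta>0$, $|e|=1$ and $r=|a|>0$. Let $\Phi\in C^2(B(a,4\varepsilon r))$. Assume:*

*(a) $W-\Phi$ attains its maximum over $B(a,4\varepsilon r)$ at $a$, and $W(a+h)-W(a)\le\varepsilon^{-1}H\max(1,|h|/r)^\alpha$ for all $h\in\mathbb R^N$.*

*(b) On that ball, $r|D\Phi|\le H/\varepsilon$, $\ r^2|D^2\Phi|\le H/\varepsilon$ and $r^2\partial_{ee}\Phi\le-\varepsilon H$.*

*(c) $Q_x(e,\varepsilon^3,\varepsilon r)\ge mr^{2-\beta}$ for $x\in\mathcal B$, and $\Delta_\alpha(x,y)<\bar\Delta$ for $x,y\in\mathcal B$ with $0<|x-y|\le2r$.*

*(d) $2r\le\min(\rho,r_0)$, $\ 4H/\varepsilon\le r_0$ and $t:=4H/(\varepsilon^3r^2)\ge1/r_0$.*

*Let $E^*$ be the supremum of $E$, at this $t$, over $r/2\le|x-y|\le2r$ and $|p|\le2H/(\varepsilon r)$. Then*
$$\varepsilon m\le C\Big(\varepsilon^{-5}\bar\Delta+\frac{r^2E^*}{H}\Big)+C_1\frac{r^\beta}{H}, \tag{9}$$
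*where $C$ is an absolute constant and $C_1=C_1(N,R,\Lambda)$.*

*Proof.* Let $\bar x$ realise $W(a)$. Apply Lemma 6 with
$$\psi=\Gamma(x)+\Phi(x-y),\qquad\bar\xi=(\bar x,\bar x-a),\qquad\mathcal K=\{|x-\bar x|\le\Lambda+1,\ |x-y-a|\le3\varepsilon r\}.$$
Take $n$ large, and write $x=x_n$, $y=y_n$ and $\bar p=D\Phi(a)$. Then
$$x,y\in\mathcal B,\qquad r/2\le|x-y|\le2r,\qquad|p_n'|\le2H/(\varepsilon r),\qquad|p_n-p_n'|\le R .$$
Let $a'\in B(a,\varepsilon r)$ be the difference of the two components of $\xi_n$. By (b) and Young's inequality, on $B(a,4\varepsilon r)$ we have
$$D^2\Phi\,h\cdot h\le\frac H{r^2}\Big(-\frac\varepsilon2(h\cdot e)^2+3\varepsilon^{-3}|h^\perp|^2\Big). \tag{10}$$

**Step 1: the matrices.** Put $b=\varepsilon^4/16$. For large $n$, Lemma 6 and (10) give
$$X_n\xi\cdot\xi-Y_n\zeta\cdot\zeta\le t\big(|d^\perp|^2-b(d\cdot e)^2\big)+R|\xi|^2,\qquad d=\xi-\zeta .$$
As in [1], define
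$$X\xi\cdot\xi=R|\xi|^2+\sup_{\xi'}\big\{(X_n-RI)\xi'\cdot\xi'-4t|\xi-\xi'|^2\big\},\qquad Y\zeta\cdot\zeta=\inf_{\zeta'}\big\{Y_n\zeta'\cdot\zeta'+4t|\zeta-\zeta'|^2\big\}.$$
With $d'=\xi'-\zeta'$ we have $4|\xi-\xi'|^2+4|\zeta-\zeta'|^2\ge2|d-d'|^2$. Maximising over $d'$ shows that both forms are finite and that
$$X\xi\cdot\xi-Y\zeta\cdot\zeta\le2t\big(|d^\perp|^2-\varpi(d\cdot e)^2\big)+R|\xi|^2,\qquad\varpi=\frac b{2+b}.$$
This is the upper bound in (2). The choice $\xi'=\zeta'=0$ gives the lower bound. Also $X\ge X_n$ and $Y\le Y_n$, so $(p_n,X)$ and $(p_n',Y)$ are still semijets. Testing with $\xi=\zeta\perp e$ and with $\xi=-\zeta=e$ gives
$$\operatorname{Tr}(X-Y)\le-8t\varpi+NR\le-\frac{\varepsilon H}{2r^2}+NR. \tag{11}$$

**Step 2: the increments.** Let $|z|,|w|\le\Lambda$ and $h=z-w$. Put $T(h)=\Phi(a'+h)-\Phi(a')-D\Phi(a')\cdot h$. If $|h|\le2\varepsilon r$, Lemma 6 gives
$$U(z)-U'(w)\le T(h)+R(|z|^2+|w|^2), \tag{12}$$
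and $T(h)\le H|h|^2/(\varepsilon r^2)$.

For larger $h$, we use
$$u(x+z)-u(y+w)\le W(x-y+h)+\Gamma(x+z).$$
As $n\to\infty$ we have $u(x)-u(y)-\Gamma(x)\to W(a)$, $\ p_n-D\Gamma(x)\to\bar p$ and $p_n'\to\bar p$. So (a) gives, for large $n$ and uniformly in $z,w$,
$$U(z)-U'(w)\le2\varepsilon^{-1}H\max(1,|h|/r)^\alpha-\bar p\cdot h+R|z|^2 .$$
If $|h|>2\varepsilon r$, then $c_\alpha(h/r)\ge4\varepsilon^2\max(1,|h|/r)^\alpha$. If $|h|\le|x-y|$, then $|\bar p\cdot h|\le2H/\varepsilon$. Hence in all cases
$$U(z)-U'(w)\le C\varepsilon^{-3}H\,c_\alpha(h/r)-\bar p\cdot h\,\mathbf 1_{\{|h|>|x-y|\}}+R(|z|^2+|w|^2). \tag{13}$$

Now let $\mathcal G$ be as in Lemma 5, with $\eta=\varepsilon^3$ and $\delta=\varepsilon r$. By (10) and $\varepsilon\le1/20$,
$$T(v)\le-\frac{\varepsilon H}{8r^2}|v|^2\qquad\text{for }v\in\mathcal C(e,3\varepsilon^3,2\varepsilon r).$$
For $(z,w)\in\mathcal G$, both $z$ and $-w$ lie in this cone. Applying (12) to $(z,0)$ and to $(0,w)$ and adding, we get
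$$U(z)-U'(w)\le-\frac{\varepsilon H}{8r^2}|z|^2+R(|z|^2+|w|^2)\qquad\text{on }\mathcal G. \tag{14}$$

**Step 3: integration.** Choose a coupling $\pi$ of $\mu_x$ and $\mu_y$ with cost at most $\bar\Delta$. Since $U(0)=U'(0)=0$,
$$\int U\,d\mu_x-\int U'd\mu_y=\int\big(U(z)-U'(w)\big)\,d\pi .$$
Use (14) on $\mathcal G$ and (13) elsewhere, noting that the indicator in (13) vanishes on $\mathcal G$. By Lemma 5 and (c),
$$\int_{\mathcal G}|z|^2d\pi\ge(m-\varepsilon^{-6}\bar\Delta)r^{2-\beta}.$$
By (6), the first two terms of (13) contribute at most $C\varepsilon^{-3}H\bar\Delta r^{-\beta}$. The measures $\mu'_x$ and $\mu'_y$ contribute at most $4\Lambda\|u\|_\infty\le R\Lambda$. Therefore
$$\mathcal I(x,p_n)-\mathcal I(y,p_n')\le Hr^{-\beta}\Big(-\frac{\varepsilon m}8+C\varepsilon^{-5}\bar\Delta\Big)+3R\Lambda. \tag{15}$$

By (d), condition (S) applies with $p=p_n'$ and $q=p_n-p_n'$. In view of (8), either
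$$\operatorname{Tr}(X-Y)\ge-E^*\qquad\text{or}\qquad\mathcal I(x,p_n)-\mathcal I(y,p_n')\ge-(2r)^{2-\beta}E^*.$$
In the first case (11) gives (9), since $m\le1$ and $r^2\le r^\beta$. In the second case (15) gives (9). ∎

## 5. Proof of Theorem 1

In this section a constant is *universal* if it depends only on $N,\alpha,\beta,\lambda$.

**Lemma 8.** *If $\kappa$ is universally small, there is $\varepsilon_*\in(0,1)$, depending only on the quantities listed in Theorem 1, for which no $a_*\ne0$ and $H$ satisfy*
$$\frac{|a_*|^\alpha}{\varepsilon_*}\le H\le\varepsilon_*\qquad\text{and}\qquad W(a)-W(a_*)\le H\Big(\frac{|a|^\alpha}{|a_*|^\alpha}-1\Big)\ \text{ for all }a. \tag{16}$$

*Proof.* Suppose that (16) holds. Put $r_*=|a_*|$ and
$$V(h)=1+\frac{W(r_*h)-W(a_*)}{H}.$$
Then $V(h)\le|h|^\alpha$ for all $h$, and $V(a_*/r_*)=1$.

**Step 1: a test function for an arbitrary basis.** Let $e_1,\dots,e_N$ be any unit vectors with $|\det(e_j)|\ge\lambda^N$, and write $h=\sum_j\ell_j(h)e_j$. Then $|\ell_j(h)|\le\lambda^{-N}|h|$ and $\max_j|\ell_j(h)|\ge|h|/N$. Set
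$$\vartheta=\frac{1+\alpha}2,\qquad c_0=2^{-1/\alpha},\qquad\sigma^2=\frac{(1-\vartheta)c_0^2}{8N^2},\qquad\phi(h)=b\sum_j\big(\ell_j(h)^2+\sigma^2\big)^{\vartheta/2}.$$
Here $b>0$ is universal and so small that $\phi\le1/2$ on the unit sphere. The first and second derivatives of $\phi$ are universally bounded.

Since $\vartheta>\alpha$, the function $V-\phi$ attains its maximum at some point $h_1$, and this maximum is at least $1/2$. Thus
$$|h_1|^\alpha\ge V(h_1)\ge\tfrac12+b(|h_1|/N)^\vartheta .$$
Hence $c_0\le|h_1|\le C_*$ with $C_*$ universal.

Choose $i$ with $|\ell_i(h_1)|\ge|h_1|/N$. For universally small $\varepsilon$, we have $|\ell_i|\ge c_0/(2N)$ on $B(h_1,4\varepsilon|h_1|)$. On that ball,
$$\partial_{e_ie_i}\phi=b\vartheta(\ell_i^2+\sigma^2)^{\vartheta/2-2}\big(\sigma^2-(1-\vartheta)\ell_i^2\big)\le-c$$
with $c>0$ universal.

Put $a=r_*h_1$, $r=|a|$, $e=e_i$ and $\Phi=H\phi(\cdot/r_*)$. Since $V(h_1)>0$,
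$$W(a+h)-W(a)\le H\Big(\frac{r+|h|}{r_*}\Big)^\alpha\le(2C_*)^\alpha H\max(1,|h|/r)^\alpha .$$
So (a) and (b) of Proposition 7 hold with a universal $\varepsilon\le1/20$. This $\varepsilon$ does not depend on the basis.

**Step 2: choice of the basis.** Use in Step 1 the basis given by Lemma 4 at $x_0$, with $\eta=\varepsilon^3/3$ and $\delta=\varepsilon c_0r_*/2$. Then $2\delta\le\varepsilon r$. By Lemma 5, for every $x\in\mathcal B$ and every $j$,
$$Q_x(e_j,\varepsilon^3,\varepsilon r)\ge\tfrac12\big(\lambda(\eta/3)^N-\eta^{-2}\kappa\big)\delta^{2-\beta}.$$
Since $r\le C_*r_*$, condition (c) holds with $\bar\Delta=\kappa$ and a universal $m$, provided $\kappa$ is universally small.

**Step 3: the contradiction.** We have $H\le\varepsilon_*$, $\ r_*^\alpha\le\varepsilon_*^2$ and $t\ge1/(C_*^2\varepsilon_*)$. So (d) holds for small $\varepsilon_*$. Also
$$r^2E^*/H\le C\varepsilon^{-3}\kappa+4C_0r^\alpha/H,\qquad r^\beta\le r^\alpha\le C_*^\alpha\varepsilon_*H .$$
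Therefore (9) gives
$$\varepsilon m\le C\varepsilon^{-5}\kappa+C(C_0+C_1)C_*^\alpha\,\varepsilon_* .$$
This is false if we choose first $\kappa$ universally small and then $\varepsilon_*$ small. ∎

*Proof of Theorem 1.* For $0<\alpha'\le\alpha$ and $\iota>0$, let
$$K_\iota=\sup_{a\ne0}\frac{W(a)-\iota}{|a|^{\alpha'}}.$$
We bound $K_\iota$ independently of $\iota$, and may assume $K_\iota>0$. The supremum is then attained at some $a_*$. With $r_*=|a_*|$, we have $K_\iota r_*^{\alpha'}\le W(a_*)\le2\|u\|_\infty$.

For all $s\ge0$ we have $(s^{\alpha'}-1)/\alpha'\le(s^\alpha-1)/\alpha$. So the second condition in (16) holds with
$$H=\frac{\alpha'}\alpha K_\iota r_*^{\alpha'}.$$

First choose $\alpha'$ so small that $2\|u\|_\infty\alpha'/\alpha\le\varepsilon_*$. Then $H\le\varepsilon_*$, so Lemma 8 gives $H<r_*^\alpha/\varepsilon_*$. If $r_*\le1$, this yields $K_\iota\le\alpha/(\alpha'\varepsilon_*)$. If $r_*>1$, then $K_\iota\le2\|u\|_\infty$. Letting $\iota\to0$, we obtain $W(a)\le K'|a|^{\alpha_0}$, where $\alpha_0$ is this value of $\alpha'$ and $K'$ is controlled.

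Now take $\alpha'=\alpha$. If $H\le\varepsilon_*$, Lemma 8 gives $K_\iota<1/\varepsilon_*$. Otherwise
$$\varepsilon_*<H\le W(a_*)\le K'r_*^{\alpha_0}.$$
This bounds $r_*$ from below, and hence bounds $K_\iota\le2\|u\|_\infty r_*^{-\alpha}$ from above. Letting $\iota\to0$ gives $W(a)\le K|a|^\alpha$ with $K$ controlled. ∎

## 6. Proof of Theorem 2

Every unit vector $e$ satisfies $|e\cdot e_i|\ge c$ for some $i$, so (M2) holds with a smaller $\lambda$. After decreasing $r_0$ and $\rho_0$, Theorem 1 applies with $\alpha=1/2$. Thus $W(a)\le C|a|^{1/2}$.

Let $\ell_j$ be the coordinates in the basis $(e_j)$, and put $\|a\|=(\sum_j\ell_j(a)^2)^{1/2}$. Fix $\sigma>0$ with
$$3\sigma(3A+8)<\min(\gamma/4,\ \beta-1). \tag{17}$$
Define
$$g=\|a\|^{1+2\sigma},\qquad g_j=(\ell_j^2+g^2)^{1/2},\qquad\phi=\sum_jg_j-\|a\|^{1+\sigma}.$$
On a small ball $\{|a|\le r_1\}$, the function $\phi$ is Lipschitz, is smooth away from $0$, and satisfies $\phi(0)=0$ and $\phi\ge c|a|$. For any direction $v$,
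$$\partial_{vv}g_j=\frac{(g\,\partial_v\ell_j-\ell_j\,\partial_vg)^2}{g_j^3}+\frac{g\,\partial_{vv}g}{g_j}.$$
Hence $|D^2\phi|\le C|a|^{-1-2\sigma}$.

Take $v=e_i$. For $j\ne i$ we have $\partial_v\ell_j=0$, so
$$\partial_{vv}g_j\le|Dg|^2/g+|D^2g|\le C|a|^{2\sigma-1}.$$
Where $|\ell_i(a)|\ge|a|/(2N)$, the formula also gives $\partial_{vv}g_i\le C|a|^{2\sigma-1}$. On the other hand, $\partial_{vv}\|a\|^{1+\sigma}\ge\sigma\|a\|^{\sigma-1}$. After decreasing $r_1$, we conclude that
$$\partial_{e_ie_i}\phi\le-c|a|^{\sigma-1}\qquad\text{where }|\ell_i(a)|\ge|a|/(2N). \tag{18}$$

Let $K\ge1$ be large. Suppose that $W-K\phi$ has a positive maximum over $\{|a|\le r_1\}$, attained at $a$. Put
$$r=|a|>0,\qquad H=Kr,\qquad\varepsilon=r^{3\sigma},\qquad\Phi=K\phi,$$
and choose $e=e_i$ with $|\ell_i(a)|\ge r/N$. From $cKr\le W(a)\le Cr^{1/2}$ we see that $r\to0$ as $K\to\infty$, and that $H/\varepsilon\le Cr^{1/4}$.

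For large $K$, the hypotheses of Proposition 7 hold with $\alpha=1$:

- For (a), we have $W(a+h)-W(a)\le CK|h|$. If $|a+h|\le r_1$, this holds because $\phi$ is Lipschitz. Otherwise it holds because $|h|\ge r_1/2$ and $W$ is bounded.
- Condition (b) follows from (18) and the bounds on $D\phi$ and $D^2\phi$.
- Condition (c) holds with $m=\lambda\varepsilon^{3A+2}$ and $\bar\Delta=A(2r)^\gamma$.
- Condition (d) holds because $r$ and $H/\varepsilon$ are small and $t\geq 1/r$.

Moreover $r^2E^*/H\le C\varepsilon^{-3}r^{\gamma/4}$. So (9) gives
$$\lambda\varepsilon^{3A+8}\le C\big(r^{\gamma/4}+r^{\beta-1}\big).$$
By (17) this is false for small $r$. Hence $W\le K\phi$ on $\{|a|\le r_1\}$ for a controlled $K$. ∎

## 7. Proof of Theorem 3

We first work with $1$-periodic functions of one variable. We build two operators, which keep most of the numbers $Mx,\dots,M^nx$ in one or the other of two disjoint periodic sets. The final operator uses the first or the second according to which set holds a clear majority.

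**Step 1: two disjoint sets whose midpoints fill the line.** Let
$$A^+=\{0,1,2,5\}+8\mathbb Z,\qquad A^-=\{3,4,6,7\}+8\mathbb Z,\qquad G^\pm=\tfrac18\big(A^\pm+[-\tfrac13,\tfrac13]\big).$$
The sets $G^\pm$ are closed, disjoint and $1$-periodic. Checking residues modulo $8$ shows that $A^++A^+=A^-+A^-=\mathbb Z$.

Given $y\in\mathbb R$ and a sign, write $16y=a+b+2d$ with $a,b\in A^\pm$ and $|d|\le1/4$. Then $y$ is the midpoint of $(a+d)/8$ and $(b+d)/8$. Both points are at distance at least $1/96$ from the complement of $G^\pm$.

Let $M\ge128$ be a power of $2$, to be fixed below. By the previous paragraph, for each $y$ there is $i\in\{1,\dots,M\}$ such that $y+i/M$ and $y-i/M$ both lie in the interior of $G^\pm$. A partition of unity on $\mathbb R/\mathbb Z$ gives smooth periodic functions $p_i^\pm\ge0$ with $\sum_{i=1}^Mp_i^\pm=1$ and
$$p_i^\pm(y)>0\ \Longrightarrow\ y+i/M\in G^\pm\ \text{ and }\ y-i/M\in G^\pm. \tag{19}$$
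Define
$$J_j^\pm f(x)=\frac12\sum_{i=1}^Mp_i^\pm(M^jx)\,\delta^2f(x,iM^{-j-1}),\qquad L_0f(x)=\int\delta^2f(x,z_1)\,\nu(dz),$$
$$L^\pm=\varepsilon_0L_0+\sum_{j=1}^nM^{\beta j}J_j^\pm .$$
The constants $M$ and $\varepsilon_0>0$ will not depend on $n$.

**Step 2: Lyapunov functions.** Fix a smooth $1$-periodic function $\chi^+:\mathbb R\to[0,1]$, independent of $M$, equal to $0$ on $G^+$ and to $1$ on $G^-$. Put $\chi^-=1-\chi^+$ and
$$S_k^\pm(x)=\sum_{l=1}^k\chi^\pm(M^lx),\qquad P_k^\pm=M^{10S_k^\pm},\qquad P_0^\pm=1 .$$
We claim that, for $M$ large and then $\varepsilon_0$ small,
$$L^\pm P_k^\pm\le M^{\beta k}\big(2P_{k-1}^\pm-\tfrac12P_k^\pm\big)\qquad(1\le k\le n). \tag{20}$$

Drop the signs, and let $\Theta=10\ln M\cdot\max(1,\|\chi'\|_\infty,\|\chi''\|_\infty)$. Then $|(\ln P_k)'|\le2\Theta M^k$ and $|(\ln P_k)''|\le2\Theta M^{2k}$. Hence
$$|\delta^2P_k(x,z)|\le6\Theta^2M^{2k}z^2\,e^{2\Theta M^k|z|}\,P_k(x). \tag{21}$$

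Let $j\le k$, and consider a jump $z=\pm iM^{-j-1}$ with $p_i(M^jx)>0$. It affects the terms of $S_k$ as follows:

- The terms with $l>j$ are unchanged, because $M^lz\in\mathbb Z$.
- The term with $l=j$ becomes $0$, by (19).
- The terms with $l<j$ change $\ln P_k$ by at most $\Theta\sum_{l<j}M^{l-j}\le2\Theta/M$.

Put $\Xi=e^{2\Theta/M}$. These observations, together with (21) for $j>k$, give
$$J_kP_k\le\Xi P_{k-1}-P_k,\qquad J_jP_k\le(\Xi-1)P_k\ \ (j<k),\qquad J_jP_k\le3\Theta^2\Xi M^{2(k-j)}P_k\ \ (j>k).$$
Summing the geometric series,
$$\sum_{j=1}^nM^{\beta j}J_jP_k\le M^{\beta k}\Big[\Xi P_{k-1}-P_k+\Big(\frac{\Xi-1}{M^\beta-1}+\frac{3\Theta^2\Xi}{M^{2-\beta}-1}\Big)P_k\Big].$$
Since $\Theta=O(\ln M)$ and $0<\beta<2$, we can fix $M$ so that the bracket is at most $2P_{k-1}-\frac34P_k$.

Next consider a jump $z=2^{-j}m_1$ of $L_0$. If $2^j\ge M^k$, then (21) gives
$$\delta^2P_k(x,z)\le6\Theta^2M^{2k}4^{-j}|m|^2e^{2\Theta|m|}P_k(x).$$
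If $2^j<M^k$, the terms of $S_k$ with $M^l\ge2^j$ are unchanged, because $M$ is a power of $2$. The other terms change $\ln P_k$ by at most $2\Theta|m|$, so
$$\delta^2P_k(x,z)\le2e^{2\Theta|m|}P_k(x).$$
Summing against the weights $2^{\beta j}e^{-|m|^2}$ gives $L_0P_k\le C_MM^{\beta k}P_k$, with $C_M$ independent of $k$. The choice $\varepsilon_0=1/(4C_M)$ proves (20).

Now set
$$w^\pm=\sum_{k=1}^n(4M^\beta)^{-k}P_k^\pm .$$
By (20) the sum telescopes:
$$L^\pm w^\pm\le\frac12\sum_{k=1}^n\big(4^{1-k}P_{k-1}^\pm-4^{-k}P_k^\pm\big)\le\frac12. \tag{22}$$
The last term of $w^\pm$ alone gives
$$w^\pm\ge\big(M^{10/3-\beta}/4\big)^n\ge2^n\qquad\text{where }S_n^\pm\ge n/3. \tag{23}$$

**Step 3: one operator.** Since $S_n^++S_n^-=n$, there is a smooth periodic function $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $\{S_n^+\le n/3\}$ and to $0$ on $\{S_n^-\le n/3\}$. Put
$$L=\zeta L^++(1-\zeta)L^-,\qquad f=2\zeta-1 .$$
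We claim that $v-Lv=f$ has a smooth periodic solution with $|v|\le1$.

Write $L=\varepsilon_0L_0+q(T-1)$, where $q=\sum_{j=1}^nM^{\beta j}$. Here $T$ is a finite convex combination of translations, with smooth coefficients. The equation reads
$$v=(1+q-\varepsilon_0L_0)^{-1}(f+qTv).$$
Since $L_0$ generates a Lévy process, this resolvent is convolution with a positive measure of mass $1/(1+q)$. So the right side is a contraction of the closed unit ball of $C(\mathbb R/\mathbb Z)$, and it has a fixed point $v$.

The symbol of $-L_0$ at an integer frequency $\xi\ne0$ is at least $c|\xi|^\beta$. To see this, keep only the atom with $m=(1,0,\dots,0)$ and $2^{-j}|\xi|\in(\frac14,\frac12]$. Thus the resolvent maps $H^s$ to $H^{s+\beta}$, while $T$ preserves $H^s$. By iteration, $v$ is smooth.

**Step 4: loss of continuity.** Let
$$\varphi=1-v-2^{1-n}\big(w^++\tfrac12\big).$$
By (23), $\varphi\le0$ where $S_n^+\ge n/3$. Elsewhere $L=L^+$ and $f=1$, so (22) gives $\varphi-L^+\varphi\le0$. At a positive maximum of $\varphi$ we would have $L^+\varphi\le0$, which contradicts this. Hence $\varphi\le0$ everywhere. The same argument applies to $1+v$ and $w^-$. Therefore
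$$1-2^{1-n}\big(w^++\tfrac12\big)\le v\le-1+2^{1-n}\big(w^-+\tfrac12\big). \tag{24}$$

Since $0\in G^+$, we have $w^+(0)\le1$. So $v(0)\to1$ as $n\to\infty$.

The set $G^-$ contains an interval of length $1/12$, and hence a point $y=i/(M-1)$ with $i\in\mathbb Z$. This point satisfies $My\equiv y\pmod1$. Put $y_n=M^{-\lfloor\sqrt n\rfloor}y$, so that $y_n\to0$. Then $S_k^-(y_n)\le\sqrt n$ for all $k$, and so $w^-(y_n)\le M^{10\sqrt n}$. By (24), $v(y_n)\to-1$.

**Step 5: removing the right-hand side.** Let $e_1$ be the first coordinate vector of $\mathbb R^N$. Regard $v$ as a function of $x_1$. Let $L$ act on functions on $\mathbb R^N$, with $L_0$ using the full jump $z$ and the $J_j^\pm$ jumping along $e_1$. Then $|Lv|=|v-f|\le2$.

Choose $u_n\in C_b^\infty(\mathbb R^N)$ with $|u_n|\le2$ and
$$u_n=v\ \text{ on }B_2,\qquad u_n=2\ \text{ on }B(\pm5e_1,1),\qquad u_n=-2\ \text{ on }B(\pm9e_1,1).$$
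At points of $B_1$, only jumps of $L_0$ of length at least $1$ see $u_n-v$. So $h=Lu_n$ is smooth, and $|h|\le C'$ in $B_1$ with $C'$ independent of $n$.

In $B_1$ we have $\delta^2u_n(x,5e_1)=4-2v$ and $\delta^2u_n(x,9e_1)=-4-2v$. Therefore
$$Lu_n+\frac{C'-h}{4-2v}\,\delta^2u_n(x,5e_1)+\frac{C'}{4+2v}\,\delta^2u_n(x,9e_1)=0\qquad\text{in }B_1. \tag{25}$$
The two new coefficients are smooth and lie in $[0,C']$.

Finally, every jump in (25) is an atom of $\nu$. The atoms $\pm5e_1$ and $\pm9e_1$ have mass at least $e^{-81}$. The atoms $\pm iM^{-j-1}e_1$ have mass at least $e^{-M^2}M^{\beta j}$, and each arises from at most two pairs $(i,j)$. So after division by $\varepsilon_0$, equation (25) has the form stated in Theorem 3, with $a_n$ even in $z$ and $1\le a_n\le\Lambda(N,\beta)$. Taking $x_n=y_ne_1$ completes the proof. ∎
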